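\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\un}{\mathsf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[The Bak--Sneppen model on general graphs]{Invariant densities and locality for the Bak--Sneppen model on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the stationary state of the Bak--Sneppen model on graphs other than Euclidean lattices. On every infinite transitive graph the two critical values of avalanches coincide. This settles a conjecture recorded by Gillett, Meester and Nuyens, previously known for $\Z^d$. Moreover, critical avalanches are finite, and the ball of radius $r$ determines the critical value $p_c$ up to a polynomially small error. On any finite transitive graph with the same ball, the stationary fitnesses are polynomially close to independent uniform variables on $(p_c,1]$. We obtain the corresponding limit for random regular graphs. For scale-free networks with degree exponent larger than $3$ we show that the threshold tends to zero, contrary to a prediction in the physics literature.
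\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A Markov operator satisfying Doeblin's condition has a unique invariant density, but this says little about the shape of the density when the dimension of the phase space is large. The Bak--Sneppen model \cite{BS} is a well-known instance of the difficulty. Each vertex of a finite graph carries a \emph{fitness} in $[0,1]$. At each step the vertex of smallest fitness and all its neighbors receive new independent uniform values. The rule has no parameter, yet simulations on large lattices show stationary fitnesses that are uniformly distributed above a sharp threshold. This has made the model a standard example of self-organized criticality.

The excursions from the set where all fitnesses exceed $p$ are called \emph{avalanches}, and they also make sense on an infinite graph $G$. If $\xi$ is the set of vertices resampled by an avalanche, there are two natural critical values,
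\[
p_c(G)=\inf\{p:\Pb(|\xi|=\infty)>0\},\qquad
\widehat p_c(G)=\inf\{p:\E|\xi|=\infty\}.
\]
Meester and Znamenski proved that the stationary state on long cycles is non-trivial \cite{MZ1}, and that it has the predicted limit provided that $p_c(\Z)=\widehat p_c(\Z)$ \cite{MZ2}. Gillett, Meester and Nuyens \cite{GMN} studied both values on arbitrary transitive graphs, compared them with branching processes and site percolation, and recorded the conjecture that they are equal. Recently H\'enard \cite{H1} proved the equality for $\Z^d$, $d\ge1$, and identified the limit of the stationary states on discrete tori. His paper is the closest to ours; see also \cite{H2} for critical tails in an anisotropic one-dimensional variant. For random networks we know only of simulations and mean-field computations \cite{LK,MGK}. These predict a positive threshold whenever the degrees have a bounded second moment.

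Our purpose is to treat general graphs. We prove that $p_c=\widehat p_c$ on every infinite transitive graph, with no hypothesis on growth, amenability or unimodularity, and that avalanches are finite at $p_c$ (Theorem \ref{Thm1}). We then show that both $p_c$ and the stationary state are \emph{local} on transitive graphs, with a polynomial rate (Theorem \ref{Thm2}). This is the counterpart of Schramm's locality conjecture for percolation, proved by Easo and Hutchcroft \cite{EH}, but here one-dimensional graphs need not be excluded. For graphs without symmetry we bound the threshold on both sides by means of the spectral radius (Theorem \ref{Thm3}). As applications we find the limit on random regular graphs and disprove the mean-field prediction for scale-free networks.

The plan of proof is taken from the work of Inoue and Toyokawa \cite{IT} on random piecewise convex maps, which builds on Lasota and Yorke \cite{LY}. In \cite{IT} no spectral gap is available. Instead, monotonicity of densities is preserved and turns bounds on mass into pointwise bounds. The invariant density is then written as a sum over excursions from an inducing set $Y$,
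\begin{equation}\label{unfold}
h=\sum_{n=0}^\infty(I_{Y^c}P)^n(1_Yh),
\end{equation}
so that its size can be read off from the statistics of one excursion. In our setting, selection of the minimum takes the place of convexity: it preserves the densities that are non-decreasing in every coordinate. We apply \eqref{unfold} to two cubes $Y=(p,1]^V$, one on each side of $p_c$. The lower cube shows that there is little mass below the threshold, and the upper one shows that the density is flat above it. Monotonicity controls the window in between, where we have no estimate on excursions.

The excursion estimates need a further ingredient. The main new step is an escape lemma valid on all transitive graphs (Lemma \ref{escape}), whose proof adapts the argument behind Freiman's theorem on sets of doubling less than $3/2$ \cite{Fr}. It leads to a differential inequality for a generating function, in the spirit of Aizenman and Barsky \cite{AB}. The decomposition of avalanches into sub-avalanches and the resulting differential equations are due to Maslov \cite{Ma} and to Meester and Znamenski \cite{MZ1,MZ2}. Monotonicity of the stationary density is also implicit in the ``locking thresholds'' of the latter authors, described in \cite[\S2]{GMN}. We reprove what we need from these works.

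\subsection{Notation}

Graphs are simple and connected, have bounded degree and at least three vertices. We write $V$ for the vertex set, $\Gamma(v)$ for the set consisting of $v$ and its neighbors, and $\kappa=\max_v|\Gamma(v)|\ge3$. For a finite graph $N=|V|$. Transitive means vertex-transitive. The total variation distance is $\|\alpha-\beta\|=\sup_B|\alpha(B)-\beta(B)|$, and $I_B$ is multiplication by $1_B$.

Thresholds are parametrized by a \emph{level} $t\ge0$ through $p(t)=1-e^{-t}$. We put $Y_t=(p(t),1]^V$. The uniform law on $(p(t),1]$ is $\un_t$, and $\un_t^F$ is its product over a finite set $F$.

\subsection{Organization}

The model and the evolution equation for avalanches are introduced in \S\ref{sec2}. The three theorems are stated and proved in \S\ref{sec3}. In \S\ref{sec4} we treat quotients of Cayley graphs and random regular graphs, and we end with the counterexample of scale-free networks.

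\section{The Bak--Sneppen model and its avalanches}\label{sec2}

An \emph{update at $v$} replaces the coordinates $x_u$, $u\in\Gamma(v)$, of $x\in[0,1]^V$ by independent uniform variables. On a finite graph, the Bak--Sneppen chain updates at each step at the vertex of minimal fitness; ties are broken by a fixed order. Its Markov operator on $L^1([0,1]^V)$, with respect to Lebesgue measure, is
\begin{equation}\label{operator}
Pf(x)=\sum_{v\in V}\int_{[0,1]^{\Gamma(v)}}f\big(y,x_{V\setminus\Gamma(v)}\big)\prod_{u\in\Gamma(v)}1_{\{y_v\le y_u\}}\prod_{u\notin\Gamma(v)}1_{\{y_v\le x_u\}}\,dy .
\end{equation}

A \emph{word} is a non-empty finite or infinite sequence $w=(v_1,v_2,\dots)$ of vertices. Its length is $\tau(w)$ and its \emph{range} is $\xi(w)=\bigcup_n\Gamma(v_n)$. Concatenation is written $ww'$.

\begin{definition}
Let the graph be finite or infinite, and let $U_{n,u}$ ($n\ge1$, $u\in V$) be independent and uniform on $[0,1]$. Start with all fitnesses equal to $1$, update at $v_1=v$, and afterwards always update at the minimum. The $n$th update takes place at $v_n$, uses the values $U_{n,u}$, and produces the configuration $x^{(n)}$. The \emph{avalanche from $v$ at level $t$} is the word $w_t^v=(v_1,v_2,\dots)$ stopped at the first $n\ge1$ with $x^{(n)}\in Y_t$. We write $\tau_t^v=\tau(w_t^v)$ and $\xi_t^v=\xi(w_t^v)$.
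\end{definition}

The word $w_t^v$ is a prefix of $w_{t'}^v$ for $t\le t'$, and its range is connected. Starting from another point of $Y_t$, with the first update at $v$, changes neither the word nor the resampled values. We set
\[
R_{vu}(t)=\Pb(u\in\xi_t^v),\qquad D_v(t)=\E\tau_t^v,\qquad R(t)=\sup_v\E|\xi_t^v|,\qquad D(t)=\sup_vD_v(t).
\]
On an infinite transitive graph, $t_c$ is defined by $p_c=p(t_c)$.

\begin{remark}\label{rem:elem}
(I) Suppose that at most $k$ fitnesses are $\le p(t)$. With probability at least $e^{-\kappa kt}$ all values drawn in the next $k$ updates exceed $p(t)$, and then the configuration lies in $Y_t$. Hence, almost surely, $\tau_t^v$ is finite exactly when $\xi_t^v$ is. On a finite graph $\tau_t^v$ has moments of all orders.

(II) Suppose that $t>0$ and $v_{i+1}\in\Gamma(v_i)$ for $i<n$. Then $w_t^{v_1}$ begins with $(v_1,\dots,v_n)$ with probability at least $((e^t-1)e^{-\kappa t})^{n-1}$, and equals this word with positive probability. Indeed, it suffices that for each $i<n$ the only value $\le p(t)$ drawn in the $i$th update is the one at $v_{i+1}$.
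\end{remark}

\begin{lemma}\label{restart}
Fix $v$, $t$ and $n\ge1$.
\begin{enumerate}[(i)]
\item Condition on $\tau_t^v\ge n$, on $v_1,\dots,v_n$, and on the set $S=\{u\in\xi(v_1,\dots,v_n):x_u^{(n)}>p(t)\}$. Then $(x^{(n)}_u)_{u\in S}$ has law $\un_t^S$.
\item For each $z\in V$, the measure $\Pb\big(\tau_t^v\ge n,\ z\in\xi(v_1,\dots,v_n),\ x_z^{(n)}\in\cdot\,\big)$ has a non-decreasing density.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditioning data in (i), and the last step $\le n$ at which each vertex was resampled, are functions of the variables $\min\{U_{j,u},p(t)\}$. Given these variables, those $U_{j,u}$ that exceed $p(t)$ are independent with law $\un_t$. This proves (i).

For (ii), split the event according to the last $j\le n$ with $z\in\Gamma(v_j)$, so that $x_z^{(n)}=U_{j,z}$. The minimum of $x^{(i)}$ is not at $z$ for $j\le i<n$. Raising $U_{j,z}$ therefore changes neither $v_1,\dots,v_n$ nor the minimal values before step $n$. Each piece of the event is thus increasing in $U_{j,z}$.
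\end{proof}

The next lemma is a general form of the equations in \cite{Ma,MZ2}. Below, $(\bar w_t^u)_{u\in V}$ are avalanches independent of $w_t^v$.

\begin{lemma}\label{evolution}
Let $T>0$, and let $\phi\ge0$ be a function on words that vanishes on infinite words. Assume one of the following, for some constants $C,k,s>0$:
\begin{enumerate}[(a)]
\item the graph is finite and $\phi\le C\tau^k$;
\item $\phi\le C|\xi|^ke^{-s|\xi|}$ on finite words;
\item $\phi\le C$ and $R(T)<\infty$.
\end{enumerate}
Then $\E\phi(w_t^v)$ is continuously differentiable on $[0,T]$, and
\begin{equation}\label{gen}
\frac{d}{dt}\E\phi(w_t^v)=\E\Big[1_{\{\tau_t^v<\infty\}}\sum_{u\in\xi_t^v}\big(\phi(w_t^v\bar w_t^u)-\phi(w_t^v)\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
For a finite word $w$, let $q_t(w)$ be the probability that the avalanche from its first letter equals $w$. This event depends only on the relative order of $p(t)$ and the finitely many $U_{n,u}$ with $n\le\tau(w)$ and $u\in\xi(w)$. So $q_t(w)$ is a polynomial in $p(t)$. We claim that
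\begin{equation}\label{master}
\frac d{dt}q_t(w)=-|\xi(w)|\,q_t(w)+\sum q_t(w')q_t(w''),
\end{equation}
where the sum is over the splittings $w=w'w''$ in which the first letter of $w''$ lies in $\xi(w')$.

Let $J=(p(t),p(t+\eta)]$. If the avalanche at level $t+\eta$ is $w$, the one at level $t$ is a prefix $w'$ of $w$. By Lemma \ref{restart}(i), the case $w'=w$ has probability $q_t(w)e^{-\eta|\xi(w)|}$. Suppose that $w=w'w''$, and let $u$ be the first letter of $w''$. Outside an event of probability $O(\eta^2)$, at most one of the above variables lies in $J$. This case then occurs exactly when the level $t$ avalanche is $w'$, it leaves $u\in\xi(w')$ with a fitness in $J$, and the subsequent level $t$ avalanche from $u$ is $w''$. That has probability $q_t(w')(1-e^{-\eta})q_t(w'')$. Letting $\eta\downarrow0$ gives \eqref{master}.

Move the negative term of \eqref{master} to the left, integrate, multiply by $\phi(w)$, and sum over the words beginning with $v$. Tonelli's theorem gives
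\[
\E\phi(w_t^v)+\int_0^t\E\big[1_{\{\tau_y^v<\infty\}}|\xi_y^v|\phi(w_y^v)\big]dy
=\phi((v))+\int_0^t\E\Big[1_{\{\tau_y^v<\infty\}}\sum_{u\in\xi_y^v}\phi(w_y^v\bar w_y^u)\Big]dy .
\]
It remains to see that the integrands are finite and continuous. For fixed $y$, almost surely no $U_{n,u}$ equals $p(y)$. As $y'\to y$, a finite avalanche is then eventually unchanged, while for an infinite one the size of the range tends to infinity. Now use dominated convergence. In cases (a) and (c), a dominating variable is provided by the avalanches at level $T$. In case (b), both random variables are at most $C\sup_{m\ge|\xi_y^v|}m^{k+1}e^{-sm}$, which is bounded and tends to $0$ as $|\xi_y^v|\to\infty$.
\end{proof}

On a finite graph let $\mathbf R=(R_{vu})$ and $\mathbf D=(D_v)$. Take $\phi=\tau$ and use that $\mathbf R$ is non-decreasing in $t$. We get, entrywise,
\begin{equation}\label{duration}
\mathbf D'=\mathbf R\mathbf D,\qquad \mathbf D(t+\delta)\ge e^{\delta\mathbf R(t)}\one\quad(\delta\ge0).
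\end{equation}

\section{Critical values and invariant densities}\label{sec3}

On a finite graph the chain has a unique invariant probability measure $\mu$, and its density $h$ is non-decreasing in each coordinate (Lemma \ref{cone}). For $F\subset V$ we write $\mu_F$ and $h_F$ for the marginal on $F$ and its density, and $h_z=h_{\{z\}}$. Throughout, $L=24\kappa^2$. In the first two theorems, $C$ and $c$ are positive constants depending only on $\kappa$.

\begin{theorem}\label{Thm1}
Let $G$ be an infinite transitive graph. Then $1/\kappa\le t_c\le L/\kappa$ and
\begin{equation}\label{Rbound}
\frac1{t_c-t}\le R(t)\le\frac{L}{t_c-t}\qquad(0\le t<t_c).
\end{equation}
In particular $p_c(G)=\widehat p_c(G)$. Moreover $\Pb(|\xi_{t_c}^v|\ge n)\le Cn^{-c}$ for all $n\ge1$, so critical avalanches are almost surely finite.
\end{theorem}

\begin{theorem}\label{Thm2}
Let $G$ be an infinite transitive graph and $t_c=t_c(G)$. Let $H$ be a transitive graph whose ball of radius $r\ge1$ is isomorphic, as a rooted graph, to that of $G$.
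\begin{enumerate}[(i)]
\item If $H$ is infinite, then $|p_c(H)-p_c(G)|\le Cr^{-c}$.
\item If $H$ is finite, then its invariant measure satisfies, for every set $F$ of vertices,
\[
\big\|\mu_F-\un_{t_c}^F\big\|\le C|F|\,r^{-c}.
\]
If $r\to\infty$ with $G$ and $k=|F|$ fixed, then $h_F\to(1-p_c)^{-k}1_{(p_c,1)^k}$ uniformly on compact subsets of $((0,1)\setminus\{p_c\})^k$.
\end{enumerate}
\end{theorem}

\begin{remark}
(I) For $G=\Z^d$, the equality $p_c=\widehat p_c$ and the convergence of the stationary states on tori are the results of \cite{H1}. We do not use them.

(II) The exponents $c$ given by the proofs are very small. We do not determine the critical exponent of the avalanche tail.
\end{remark}

The third theorem requires no symmetry. Let $\rho$ be the largest eigenvalue of the symmetric matrix $\mathbf A=(1_{\Gamma(u)}(v))_{u,v}$. Note that $\sqrt\kappa\le\rho\le\kappa$.

\begin{theorem}\label{Thm3}
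There is an absolute constant $C$ such that the following hold on every finite graph, with $\ell$ denoting the diameter.
\begin{enumerate}[(i)]
\item $h_z(x)\ge1-3/N$ for every $z$ and almost every $x\in[0,1]$ with $x>5\ell\log(4\kappa)/\rho$.
\item $N^{-1}\sum_zh_z(x)\le C\sqrt{\kappa/N}\,\log N$ for almost every $x\in[0,1/(2\rho)]$.
\end{enumerate}
\end{theorem}

We begin with the two lemmas that carry over the scheme of \cite{IT}. They reduce the shape of $h$ to estimates on a single avalanche.

\begin{lemma}\label{cone}
On a finite graph there is a unique invariant probability measure $\mu$. It is invariant under automorphisms and has a density that is non-decreasing in each coordinate. In particular
\begin{equation}\label{window}
\mu(a<x_z\le b)\le\frac{b-a}{1-a}\qquad(0\le a<b\le1).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$. By Remark \ref{rem:elem}(I), the chain is in $Y_t$ at time $N$ with probability at least $e^{-\kappa Nt}$, whatever its initial state. Each vertex is the first letter of a word of length $2N$ as in Remark \ref{rem:elem}(II) that contains all vertices. By Lemma \ref{restart}(i), the law at time $3N$ therefore dominates a fixed positive multiple of $\un_t^V$. Doeblin's theorem gives a unique invariant measure $\mu$, and $P^n1$ converges in $L^1$ to its density $h$. Each $P^n1$ is invariant under automorphisms.

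If $f$ is non-negative and non-decreasing in each coordinate, then so is every integrand in \eqref{operator}, as a function of $x$. Thus each $P^n1$ has this property. So do $h$, taken as the lower limit of an almost everywhere convergent subsequence, and all its marginals. Finally, the average of $h_z$ over $(a,b]$ is at most its average over $(a,1]$, which gives \eqref{window}.
\end{proof}

We now induce on $Y_t$. Let $\nu_t(v)$ be the $\mu$-measure of the points of $Y_t$ whose minimum is at $v$. For a finite word put $\sigma_z(w)=\#\{1\le n\le\tau(w):z\notin\xi(v_1,\dots,v_n)\}$, and let
\[
\vep_z(t)=\sum_v\nu_t(v)\,\E\sigma_z(w_t^v).
\]
This is the stationary probability that the current avalanche has not yet reached $z$.

\begin{lemma}\label{induce}
On a finite graph we have $\sum_v\nu_t(v)D_v(t)=1$ and
\begin{gather}
\sum_z\mu(x_z\le p(t))\le\sum_z(1-\vep_z(t))\le\sum_v\nu_t(v)\,\E\big[\tau_t^v|\xi_t^v|\big],\label{below}\\
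h_z\le e^t(1-\vep_z(t))\ \text{ a.e.\ on }[0,p(t)],\qquad h_z\ge1-e^t\vep_z(t)\ \text{ a.e.\ on }(p(t),1].\label{pointwise}
\end{gather}
Furthermore, for $0\le t_-\le t\le t_+$ and $F\subset V$,
\begin{equation}\label{TV}
\big\|\mu_F-\un_t^F\big\|\le\sum_{z\in F}\Big(\mu(x_z\le p(t_-))+\vep_z(t_+)+2(t_+-t_-)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Iterate $h=1_Yh+I_{Y^c}Ph$ with $Y=Y_t$. The remainder tends to $0$ in $L^1$ by Remark \ref{rem:elem}(I), so \eqref{unfold} holds. Applying $P$ once more, we obtain for $g\ge0$
\begin{equation}\label{kac}
\int g\,d\mu=\int_{Y_t}\E_x\Big[\sum_{n=1}^{\tau}g(x^{(n)})\Big]d\mu(x),
\end{equation}
where $\tau$ is the return time to $Y_t$. The choice $g=1$ gives the first identity.

Given $F$, write $\mu=\mu'+\mu''$, where $\mu'$ collects the terms of \eqref{kac} with $F\subset\xi(v_1,\dots,v_n)$. The mass of $\mu''$ is at most $\sum_{z\in F}\vep_z(t)$. By Lemma \ref{restart}(i), the $F$-marginal of $\mu'$ has constant density on $(p(t),1]^F$. Therefore
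\begin{equation}\label{minor}
\mu_F\ge\Big(1-\sum_{z\in F}\big(\vep_z(t)+\mu(x_z\le p(t))\big)\Big)\un_t^F .
\end{equation}
Since $\mu(x_z\le p(t))\le p(t)$ by \eqref{window}, this gives the second half of \eqref{pointwise}. To get \eqref{TV}, apply \eqref{minor} at level $t_+$. By \eqref{window} we have $\mu(p(t_-)<x_z\le p(t_+))\le t_+-t_-$, and also $\|\un_t^F-\un_{t_+}^F\|\le|F|(t_+-t_-)$.

Now let $F=\{z\}$. Then $\mu'$ has mass $1-\vep_z(t)$ and $\mu''$ is carried by $\{x_z>p(t)\}$. Together with $\sum_z(\tau(w)-\sigma_z(w))\le\tau(w)|\xi(w)|$, this proves \eqref{below}. By Lemma \ref{restart}(ii), the $z$-marginal of $\mu'$ has a non-decreasing density. On $[0,p(t)]$ this density equals $h_z$, and it is at most its own average over $(p(t),1]$. This is the first half of \eqref{pointwise}.
\end{proof}

The next two lemmas bound the terms in \eqref{TV}. Put $\Lambda(t)=\exp\int_0^tR(y)\,dy$.

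\begin{lemma}\label{moments}
If $R(t)<\infty$, then $\E|\xi_t^v|^2\le\kappa^2\Lambda(t)^3$ for all $v$. On a finite graph, moreover, $\sum_z\mu(x_z\le p(t))\le\kappa\Lambda(t)^4$.
\end{lemma}

\begin{proof}
Let $\phi=|\xi|^2e^{-s|\xi|}$ and $S(t)=\sup_v\E\phi(w_t^v)$. If $a=|\xi(w)|$ and $b=|\xi(w')|$, then $\max\{a,b\}\le|\xi(ww')|\le a+b$, and hence
\[
\phi(ww')-\phi(w)\le2ab\,e^{-sa}+\phi(w').
\]
By \eqref{gen}, $S(t)\le\kappa^2+3\int_0^tRS$. Apply Gronwall's inequality and let $s\downarrow0$.

On a finite graph, \eqref{duration} gives $D\le\Lambda$. Let $W(t)=\max_v\E[\tau_t^v|\xi_t^v|]$. Appending $w'$ to $w$ increases $\tau|\xi|$ by at most $\tau(w)b+a\tau(w')+\tau(w')b$. Since $\kappa\le R$, \eqref{gen} yields
\[
W(t)\le\kappa+\int_0^t\big(2RW+\kappa^2\Lambda^4\big)\le\kappa+\int_0^tR\,\big(2W+\kappa\Lambda^4\big).
\]
The function $\kappa\Lambda^4$ satisfies the reverse inequality, so $W\le\kappa\Lambda^4$. Now use \eqref{below} and $\sum_v\nu_t(v)\le1$.
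\end{proof}

\begin{lemma}\label{reach}
On a finite graph, for $0<t\le t'$ and $z\in V$,
\begin{equation}\label{eps1}
\vep_z(t')\le\frac{D(t)}{\min_vR_{vz}(t)\cdot\min_vD_v(t')}.
\end{equation}
If the diameter is $\ell$, then for $t\ge1/(2\kappa)$ and $\delta>0$,
\begin{equation}\label{eps2}
\vep_z(t+\delta)\le\frac{2(4\kappa)^{2\ell}}{\delta\,D(t)}.
\end{equation}
\end{lemma}

\begin{proof}
Both $\phi=\sigma_z$ and $\phi=1_{\{z\in\xi\}}$ satisfy $\phi(ww')=\phi(w)+1_{\{z\notin\xi(w)\}}\phi(w')$. By \eqref{gen}, the vectors $(\E\sigma_z(w_t^v))_v$ and $(R_{vz}(t))_v$ therefore solve the same linear system
\begin{equation}\label{linear}
g_v'(t)=\E\Big[1_{\{z\notin\xi_t^v\}}\sum_{u\in\xi_t^v}g_u(t)\Big].
\end{equation}
Its coefficients are non-negative, so it preserves inequalities between solutions. Let $b=D(t)/\min_vR_{vz}(t)$. The first vector is at most $b$ times the second at level $t$, and hence also at level $t'$. Thus $\E\sigma_z(w_{t'}^v)\le b$ for all $v$. Since $\sum_v\nu_{t'}(v)\le1/\min_vD_v(t')$, we obtain \eqref{eps1}.

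Let $t_0=1/(2\kappa)$. Remark \ref{rem:elem}(II) gives $R_{vu}(t_0)\ge(4\kappa)^{-\ell}$ for all $u,v$. In an avalanche at level $t_0$, every update after the first is caused by a different value $\le p(t_0)$ drawn earlier. So $D_v(t_0)\le1+\kappa p(t_0)D_v(t_0)$, that is, $D(t_0)\le2$. By \eqref{duration}, $D_v(t+\delta)\ge\delta(4\kappa)^{-\ell}D(t)$ for $t\ge t_0$. Apply \eqref{eps1} to the levels $t_0$ and $t+\delta$.
\end{proof}

By \eqref{gen}, a range grows by absorbing avalanches launched from its own points. We must rule out that these avalanches stay almost entirely inside it. This is the role of the following lemma.

\begin{lemma}\label{escape}
Let the graph be transitive, and let $A=\bigcup_{v\in Z}\Gamma(v)$ with $Z$ finite and non-empty. If the graph is finite, assume $|A|<7N/12$. Let $K$ be a Markov kernel on $V$ of finite range, invariant under all automorphisms, with $K(u,v)\le1/|A|$ for all $u,v$. Then
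\[
\sum_{u\in A}K(u,V\setminus A)\ge\frac{|A|}{12\kappa^2}.
\]
\end{lemma}

\begin{proof}
Suppose not. Then $B=\{u\in A:K(u,V\setminus A)>1/12\}$ has fewer than $|A|/\kappa^2$ elements. The number of vertices $v$ for which $\Gamma(v)$ meets $B$ is at most $\kappa|B|<|A|/\kappa\le|Z|$. So there is $z\in Z$ with $\Gamma(z)\subset A\setminus B$.

Consider the invariant pseudometric $\mathsf d(u,v)=\|K(u,\cdot)-K(v,\cdot)\|$ and its balls $O(u)=\{v:\mathsf d(u,v)\le1/6\}$. Because $K\le1/|A|$, the total variation distance from $K(u,\cdot)$ to the uniform law on $A$ is exactly $K(u,V\setminus A)$. Hence $A\setminus B\subset O(z)$, and
\[
K(z,O(z))\ge1-\frac1{12}-\frac{|B|}{|A|}\ge1-\frac1{12}-\frac19=\frac{29}{36}.
\]
By transitivity, $\Gamma(u)\subset O(u)$ and $K(u,O(u))\ge29/36$ for every vertex $u$.

If $O(u)$ and $O(v)$ are disjoint, then $\mathsf d(u,v)\ge K(u,O(u))-K(v,O(u))\ge22/36>1/2$. If they meet, then $\mathsf d(u,v)\le1/3$. So $\mathsf d$ takes no value in $(1/3,1/2]$. Along an edge, $\mathsf d(z,\cdot)$ changes by at most $1/6$. As the graph is connected, $\mathsf d(z,u)\le1/3$ for all $u$. Consequently
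\[
K(u,A)\ge\frac{11}{12}-\frac13=\frac7{12}\qquad\text{for all }u\in V.
\]
On an infinite graph this contradicts the finite range of $K$. On a finite graph the column sums of $K$ are equal by transitivity, and so are all $1$. Then $|A|=\sum_uK(u,A)\ge7N/12$, again a contradiction.
\end{proof}

On a transitive graph let $X(w)=|\xi(w)|$, except that on a finite graph we put $X(w)=\infty$ when $|\xi(w)|\ge7N/12$. Write $X_t=X(w_t^v)$. For $s>0$ define
\[
\theta(t)=\Pb(X_t=\infty),\qquad M(t,s)=\E\big[1-e^{-sX_t}\big],\qquad Q(t,s)=\partial_sM=\E\big[X_te^{-sX_t}\big],
\]
where $x^ke^{-sx}$ is read as $0$ at $x=\infty$. The function $M$ is non-decreasing in $t$ and concave in $s$, and $M(t,s)\to\theta(t)$ as $s\downarrow0$. Lemma \ref{evolution}(b) applies to $1-M$ and $Q$. The dominated convergence argument in its proof is locally uniform in $s$, so $M$ and $Q$ are $C^1$ on $[0,\infty)\times(0,\infty)$.

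\begin{lemma}\label{burgers}
On every transitive graph $\partial_tM\ge L^{-1}MQ$, and
\begin{equation}\label{criterion}
M(t,s)\ge a>0\quad\Longrightarrow\quad\theta(t+Ls/a)\ge a.
\end{equation}
If the graph is infinite, then also $\partial_tM\le MQ$ and $\partial_tQ\ge M\,\partial_sQ$.
\end{lemma}

\begin{proof}
Put $f(x)=xe^{-sx}$ and $g(x)=1-e^{-sx}$. By \eqref{gen},
\begin{equation}\label{dM}
\partial_tM=\E\Big[1_{\{X_t<\infty\}}e^{-sX_t}\sum_{u\in\xi_t^v}g\big(X(w_t^v\bar w_t^u)-X_t\big)\Big].
\end{equation}
Fix a finite word $w$ with range $A$ and $X(w)<\infty$. Let $|A|\le m\le\infty$ with $\Pb(X_t=m)>0$. We claim that
\begin{equation}\label{gain}
\sum_{u\in A}\E\Big[g\big(X(w\bar w_t^u)-|A|\big)\ \Big|\ X(\bar w_t^u)=m\Big]\ge\frac{|A|}{12\kappa^2}\,g(m).
\end{equation}
For $m=\infty$ each summand is $1$. For $m<\infty$, the argument of $g$ is at least $j=|\xi(\bar w_t^u)\setminus A|$, and $g(j)\ge(j/m)g(m)$ by concavity. So the left side is at least $g(m)\sum_{u\in A}K(u,V\setminus A)$, where
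\[
K(u,u')=\frac1m\,\Pb\big(u'\in\xi_t^u\ \big|\ |\xi_t^u|=m\big).
\]
This is an invariant Markov kernel bounded by $1/|A|$, and it has finite range because ranges are connected. Lemma \ref{escape} proves \eqref{gain}.

Let $X$ and $X'$ be independent copies of $X_t$. By \eqref{dM} and \eqref{gain},
\[
\partial_tM\ge\frac1{12\kappa^2}\,\E\big[f(X)g(X')1_{\{X\le X'\}}\big].
\]
The ratio $f(x)/g(x)=x/(e^{sx}-1)$ is decreasing, so $f(x)g(x')\ge f(x')g(x)$ for $x\le x'$. By symmetry the last expectation is at least $\frac12\E f(X)\,\E g(X')=\frac12QM$. Hence $\partial_tM\ge L^{-1}MQ$.

For \eqref{criterion}, let $k(y)=M(t+y,s-ay/L)$ for $0\le y<Ls/a$. Then $k'\ge L^{-1}(k-a)Q$ and $k(0)\ge a$, so $k\ge a$. By monotonicity in $t$, $M(t+Ls/a,s')\ge a$ for all $s'\in(0,s]$. Let $s'\downarrow0$.

On an infinite graph $X(w)\le X(ww')\le X(w)+X(w')$. With \eqref{dM} this gives $\partial_tM\le MQ$. It also gives $f(X(ww'))-f(X(w))\ge-f(X(w))\,g(X(w'))$. So \eqref{gen} yields $\partial_tQ\ge-\E[X_t^2e^{-sX_t}]\,M=M\,\partial_sQ$.
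\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By \eqref{criterion}, $t_c\le t+Ls/M(t,s)$ for all $t$ and $s$. As $s\downarrow0$, $M(t,s)/s$ increases to $R(t)$. This shows that $t_c<\infty$ and proves the upper bound in \eqref{Rbound}. Next, $sQ\le M$ by concavity, so $\partial_t(s/M)\ge-sQ/M\ge-1$. Thus
\begin{equation}\label{back}
\frac{s}{M(t,s)}\le\frac{s}{M(t',s)}+t'-t\qquad(t\le t').
\end{equation}
For $t'>t_c$ we have $M(t',s)\ge\theta(t')>0$. Letting $s\downarrow0$ and then $t'\downarrow t_c$ gives the lower bound in \eqref{Rbound}. Since $R(0)=\kappa$, we get $1/\kappa\le t_c\le L/\kappa$.

We turn to the critical level. Fix $0<s\le1/\kappa$ and put
\[
a=M(t_c,s),\qquad \delta=\frac s{2a},\qquad t_0=t_c-\delta.
\]
Since $a\ge1-e^{-\kappa s}\ge\kappa s/2$, we have $\delta\le1/\kappa$ and $t_0\ge0$. Write $X=X_{t_0}$. By \eqref{back}, Markov's inequality and \eqref{Rbound},
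\[
\frac1{3\delta}\le\frac{M(t_0,s)}s\le\E\big[X1_{\{sX\le6L\}}\big]+\frac{\Pb(sX>6L)}{s}\le\E\big[X1_{\{sX\le6L\}}\big]+\frac1{6\delta}.
\]
Therefore $Q(t_0,2s)\ge e^{-12L}/(6\delta)=ca/s$, where $c=e^{-12L}/3$.

The segment $y\mapsto(t_0+y,2s-2ay)$, $0\le y\le\delta$, joins $(t_0,2s)$ to $(t_c,s)$. On it $M\le M(t_c,2s)\le2a$ and $\partial_sQ\le0$. So the derivative of $Q$ along the segment is at least $(M-2a)\partial_sQ\ge0$. We conclude that
\[
s\,\partial_sM(t_c,s)\ge c\,M(t_c,s)\qquad(0<s\le1/\kappa).
\]
Integrating gives $M(t_c,s)\le(\kappa s)^c$, which is trivial for $s>1/\kappa$. Finally $\Pb(X_{t_c}\ge n)\le2M(t_c,1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
We may assume that $r$ is large in terms of $\kappa$. Subscripts indicate the graph. As long as a range has fewer than $r$ vertices, the next update stays inside the ball of radius $r$ around the starting vertex. Hence $\min\{|\xi_t^v|,r\}$ has the same law on $G$ and on $H$. On either graph,
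\begin{equation}\label{trunc}
0\le\E|\xi_t^v|-\E\min\{|\xi_t^v|,r\}\le r^{-1}\,\E|\xi_t^v|^2 .
\end{equation}
Put $\delta=r^{-1/(9L)}$, $t_-=t_c-\delta>0$ and $\bar R(t)=1+L/(t_c-t)$. Then $\bar\Lambda=\exp\int_0^{t_-}\bar R$ is at most $C\delta^{-L}=Cr^{1/9}$. So for large $r$,
\begin{equation}\label{small}
\kappa^2\bar\Lambda^4\le\sqrt r/2 .
\end{equation}

We first produce large avalanches on $H$. By \eqref{Rbound}, Lemma \ref{moments} and \eqref{small}, on $G$ we have $\E|\xi_{t_-}^v|\ge1/\delta$ and $\E|\xi_{t_-}^v|^2\le\sqrt r/2$. Let $s=r^{-1/2}$ and $a=s/(2\delta)$. From $1-e^{-y}\ge y-y^2/2$ and \eqref{trunc},
\[
M_H(t_-,s)\ge\E\big[1-e^{-s\min\{|\xi^v_{t_-}|,r\}}\big]\ge s\,(1/\delta-1)\ge a .
\]
By \eqref{criterion}, $\theta_H(t_1)\ge a$ for $t_1=t_-+2L\delta$. If $H$ is infinite, this gives $t_c(H)\le t_c(G)+2L\delta$. Exchanging $G$ and $H$ proves (i).

From now on $H$ is finite. Then $N\ge r$, so $aN\delta\ge\sqrt r/2$. Fix a vertex $z$ and let $t\ge t_1$. By transitivity, the numbers $\Pb(z\in\xi_t^u,\ X(w_t^u)=\infty)$ have a sum over $u$ that does not depend on $z$. This sum is therefore at least $\frac7{12}N\theta_H(t)$, and each term is at most $\theta_H(t)$. So every set $A$ with $|A|\ge7N/12$ satisfies
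\[
\sum_{u\in A}R_{uz}(t)\ge\Big(\frac7{12}-\frac5{12}\Big)N\theta_H(t)\ge\frac{aN}6 .
\]
With probability at least $a-R_{vz}(t)$, the range $\xi_t^v$ is such a set and avoids $z$. By \eqref{linear}, $R_{vz}'\ge(a-R_{vz})aN/6$, and hence $R_{vz}(t_1+\delta)\ge a/2$ for all $v$. Also $D'=R_HD$ by \eqref{duration}, and $R_H(t)\ge aN/2$ for $t\ge t_1$. Let $t_+=t_1+2\delta$. Applying \eqref{eps1} to the levels $t_1+\delta$ and $t_+$, we obtain
\begin{equation}\label{up}
\vep_z(t_+)\le\frac2a\,e^{-aN\delta/2}\le2\sqrt r\,e^{-\sqrt r/4}.
\end{equation}

Next we claim that $R_H<\bar R$ on $[0,t_-]$. This holds at $0$, and $R_H$ is continuous. At a first level $t\le t_-$ of equality we would have $\Lambda_H(t)\le\bar\Lambda$. Then Lemma \ref{moments}, \eqref{trunc} and \eqref{small} would give $R_H(t)\le R_G(t)+1/2<\bar R(t)$, a contradiction. So $\Lambda_H(t_-)\le\bar\Lambda$. By Lemma \ref{moments} and transitivity,
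\begin{equation}\label{down}
\mu(x_z\le p(t_-))\le\kappa\bar\Lambda^4/N\le r^{-1/2}.
\end{equation}
We have $t_-\le t_c\le t_+$ and $t_+-t_-=(2L+2)\delta$. Inserting \eqref{up} and \eqref{down} in \eqref{TV} gives the bound in (ii).

By monotonicity, $h_F(x)$ lies between the averages of $h_F$ over the cubes $x+[-\eta,0]^k$ and $x+[0,\eta]^k$. On a compact set as in the statement we can fix $\eta$ so that the limit density is constant on $x+[-\eta,\eta]^k$. Both averages are then within $\eta^{-k}\|\mu_F-\un_{t_c}^F\|$ of that constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Since $\mathbf R(0)=\mathbf A$, \eqref{duration} gives $D(t)\ge e^{\rho t}$. Apply \eqref{eps2} with $t=4\ell\log(4\kappa)/\rho$ and $\delta=1/\rho$. Using $\rho\le\kappa$ and $N\le\kappa^\ell$, we find
\[
\vep_z(t+\delta)\le(4\kappa)^{1-2\ell}\le1/N .
\]
Here $p(t+\delta)\le t+\delta\le5\ell\log(4\kappa)/\rho$. We may assume that the last quantity is less than $1$, so (i) follows from \eqref{pointwise}.

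For (ii), choose $t$ with $p=p(t)=1/(2\rho)$, and let $s=1/(6\sqrt{\kappa N})$. The vector
\[
\psi=\tfrac32s\sum_{j\ge0}\big(\tfrac32p\mathbf A\big)^j\mathbf A\one
\]
satisfies $s\mathbf A\one+p\mathbf A\psi=\frac23\psi$. The matrix $\frac32p\mathbf A$ has norm $3/4$, and the rows of $\mathbf A$ have Euclidean length at most $\sqrt\kappa$. So $0\le\psi_v\le6s\sqrt{\kappa N}=1$ by the Cauchy--Schwarz inequality. It follows that
\begin{equation}\label{super}
e^{s|\Gamma(v)|}\prod_{u\in\Gamma(v)}(1+p\psi_u)\le e^{2\psi_v/3}\le1+\psi_v .
\end{equation}
Along the avalanche from $v$, put
\[
\zeta_n=\sum_{i\le n}|\Gamma(v_i)|,\qquad m_0=1+\psi_v,\qquad m_n=e^{s\zeta_n}\prod_{u:\,x_u^{(n)}\le p}(1+\psi_u)\quad(n\ge1).
\]
The $n$th update removes the factor $1+\psi_{v_n}$ and possibly others. It inserts new factors whose product has the left side of \eqref{super}, at $v_n$, as its mean. So $m_n$, stopped at $\tau_t^v$, is a supermartingale, and $\zeta=\zeta_{\tau_t^v}$ satisfies $\E e^{s\zeta}\le2$.

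Both $\tau_t^v$ and $|\xi_t^v|$ are at most $\zeta$. Let $b=2s^{-1}\log(1/s)$, and note that $y^2e^{-sy}$ decreases for $y\ge b$. By Lemma \ref{induce},
\[
\sum_z(1-\vep_z(t))\le b+\max_v\E\big[\zeta^21_{\{\zeta>b\}}\big]\le b+2b^2e^{-sb}\le C\sqrt{\kappa N}\log N .
\]
Since $e^t\le2$, (ii) follows from \eqref{pointwise}.
\end{proof}

\section{Examples}\label{sec4}

We first give direct consequences of Theorem \ref{Thm2}, and then turn to two families of random graphs.

\subsection{Quotients of Cayley graphs}

Let $G$ be a Cayley graph of an infinite finitely generated group. Let $H$ be the corresponding Cayley graph of the quotient by a normal subgroup that has no non-trivial element of length at most $2r+1$. The balls of radius $r$ then agree, and Theorem \ref{Thm2} gives the following.

\begin{proposition}
If the quotient is finite, then $\|\mu_F-\un_{t_c(G)}^F\|\le C|F|r^{-c}$ for every $F$. If it is infinite, then $|p_c(H)-p_c(G)|\le Cr^{-c}$.
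\end{proposition}

\begin{remark}
(I) This covers the Heisenberg groups over $\Z/n\Z$ and the groups $\mathrm{SL}_k(\Z/n\Z)$. For the tori $\prod_i\Z/n_i\Z$ it gives the rate $(\min_in_i)^{-c}$, for arbitrary aspect ratios.

(II) The critical values of the cylinders $\Z\times(\Z/n\Z)^{d-1}$ converge to $p_c(\Z^d)$. For $d\ge2$ the same statement is false for percolation, where every such cylinder has critical value $1$.
\end{remark}

\subsection{Random regular graphs}

Fix $d\ge3$. Let $\T$ be the $d$-regular tree, and let $H$ be a uniformly chosen $d$-regular graph on $N$ vertices, with $dN$ even. We use two standard facts. First, $H$ has the law of the configuration model conditioned to be simple, and this event has probability bounded away from $0$ \cite{Bo}. Second, with probability tending to $1$, $H$ is connected and has diameter $O(\log N)$ \cite{BF}. The graph $H$ is typically not transitive, so Theorem \ref{Thm2} does not apply to it.

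\begin{proposition}\label{regular}
For every $\eta>0$ there is $C=C(d,\eta)$ such that the following holds with probability tending to $1$ as $N\to\infty$. There is a set $V_0$ of at most $C$ vertices of $H$ such that
\[
\big\|\mu_F-\un_{t_c(\T)}^F\big\|\le\eta|F|\qquad\text{for all }F\subset V\setminus V_0 .
\]
\end{proposition}

\begin{proof}
Write $t_c=t_c(\T)$ and fix $0<\delta<\min\{\eta/10,1/\kappa\}$. Let $\pi:\T\to H$ be the covering map that sends the root to the first vertex and matches the ordered children of each vertex with the remaining half-edges in increasing order.

We first show that $R_H(t)\le R_\T(t)$ for $t<t_c$. Let $\mathcal I$ be the set of increasing $[0,1]$-valued functions on subsets of $V=V(H)$. Put
\[
e(t)=\sup\big\{\E f(\xi_{H,y}^{\pi(u)})-\E f(\pi\xi_{\T,y}^u):\ y\le t,\ u\in\T,\ f\in\mathcal I\big\}\ge0 .
\]
Consider the time-inhomogeneous Markov chain on subsets of $V$ with generator
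\[
\mathcal L_yf(A)=\sum_{v\in A}\E\big[f(A\cup\xi_{H,y}^v)-f(A)\big].
\]
Its rates are continuous in $y$. It can be built from one marked Poisson clock at each vertex, and this construction preserves inclusion. Fix $f\in\mathcal I$, and let $f_y(A)$ be the mean of $f$ at time $t$ for the chain started from $A$ at time $y$. Then $f_y\in\mathcal I$ and $\partial_yf_y=-\mathcal L_yf_y$. By \eqref{gen}, $\E f_y(\xi_{H,y}^{\pi(u)})$ is constant in $y$. On the tree, with $A=\pi\xi_{\T,y}^u$, Lemma \ref{evolution}(c) gives
\[
\frac d{dy}\E f_y(A)=\E\Big[\sum_{u'\in\xi_{\T,y}^u}\big(f_y(A\cup\pi\xi(\bar w_y^{u'}))-f_y(A)\big)-\mathcal L_yf_y(A)\Big]\ge-Ne(y).
\]
For the inequality, keep one preimage $u'$ of each vertex of $A$ and drop the other terms, which are non-negative. Then use that $B\mapsto f_y(A\cup B)$ belongs to $\mathcal I$. The two expectations agree at $y=0$. Hence $e(t)\le N\int_0^te$, and $e=0$. The choice $f(A)=|A|/N$ proves the claim.

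By Lemma \ref{moments} and Theorem \ref{Thm1}, the set $V_0=\{z:\mu(x_z\le p(t_c-\delta))>\delta\}$ now has at most $\kappa\Lambda_\T(t_c-\delta)^4/\delta<\infty$ elements.

We next bound $D_H$ from below. Let $t=t_c+\delta$, $\theta=\theta_\T(t)>0$, $n=\lceil\log^3N\rceil$ and $k=\lceil\log^2N\rceil$. Independently of $H$, make the following random construction on $\T$, starting from the root $u_0$. For $i=1,\dots,k$, run a level $t$ avalanche from $u_{i-1}$, conditioned to reach a range of at least $n$ vertices, and stop it when it does. Call the resulting word $w_i$, and choose $u_i$ uniformly in $\xi(w_i)$. The union $\mathcal S$ of these ranges is a subtree with at most $k(n+\kappa)$ vertices.

Expose the pairing of the configuration model edge by edge. This shows that $\pi$ fails to be injective on a given rooted subtree with $m$ vertices with probability $O(m^2/N)$. The same bound holds after conditioning on simplicity. By Fubini's theorem and Markov's inequality, with probability tending to $1$ the map $\pi$ satisfies $\Pb(\pi\text{ is injective on }\mathcal S\mid\pi)\ge1/2$.

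Consider outcomes $(w_i,u_i)_{i\le k}$ for which $\pi$ is injective on $\mathcal S$. Distinct outcomes have distinct projections, since each new letter lies in a range that has already been lifted. The probability $b_i$ that the avalanche from $u_{i-1}$ begins with $w_i$ is also the probability that the avalanche from $\pi(u_{i-1})$ on $H$ begins with $\pi(w_i)$. In our construction the outcome has probability at most $\prod_ib_i/(\theta n)^k$. Summing over outcomes gives
\[
\big(\mathbf R_H(t)^k\one\big)_{\pi(u_0)}\ge\tfrac12(\theta n)^k .
\]
By \eqref{duration}, $D_H(t_c+2\delta)\ge\frac12(\delta\theta n/k)^k\ge e^k$ for large $N$. As the diameter is $O(\log N)$, \eqref{eps2} gives $\vep_z(t_c+3\delta)\le\delta$ for all $z$. Finally, \eqref{TV} with $t_-=t_c-\delta$ and $t_+=t_c+3\delta$ bounds the distance in the statement by $10\delta|F|$.
\end{proof}

\subsection{Counterexample on scale-free networks}

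Fix $\gamma>3$. Take $N$ independent degrees, each at least $3$, with $\Pb(\deg=j)$ asymptotic to a positive multiple of $j^{-\gamma}$, and condition their sum to be even. Let $H$ be a uniformly chosen simple graph with these degrees. The degrees have a finite second moment, so \cite{LK,MGK} predict a positive limiting threshold. The value obtained in \cite{MGK} is $(1+\E[\deg^2]/\E[\deg])^{-1}$.

With probability tending to $1$, the graph $H$ is connected, its diameter is $O(\log N)$, and $\kappa=N^{1/(\gamma-1)+o(1)}$; see \cite{FR,vdH}. Since $\rho\ge\sqrt\kappa$, Theorem \ref{Thm3} gives the following.

\begin{proposition}\label{scalefree}
With probability tending to $1$, every vertex $z$ of $H$ satisfies
\[
h_z(x)\ge1-3/N\qquad\text{for almost every }x\in\big[N^{-\frac1{2(\gamma-1)}+o(1)},1\big].
\]
Hence the stationary law of each fitness converges in total variation to the uniform law on $[0,1]$, and the limiting threshold is $0$. More precisely, the average density $N^{-1}\sum_zh_z$ rises from $o(1)$ to at least $1-o(1)$ between $1/(2\rho)$ and $O(\log^2N)/\rho$.
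\end{proposition}

\begin{remark}
(I) The prediction fails because avalanches last very long near the vertices of largest degree. Chatterjee and Durrett \cite{CD} found the same mechanism for the contact process on these graphs. For that process the spectral radius appears in \cite{GMT}.

(II) A single vertex is enough to remove the threshold. Join one new vertex to $\lceil\log^3N\rceil$ vertices of a random $d$-regular graph. Then $\rho\ge\log^{3/2}N$ while $\ell\log(4\kappa)=O(\log N\log\log N)$, so the threshold tends to $0$ by Theorem \ref{Thm3}(i). Yet the neighborhood of a typical vertex still converges to $\T$. Thus Theorem \ref{Thm2} does not extend to arbitrary graphs in which only most balls agree with those of $G$.
\end{remark}

\end{document}
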